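\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\hG}{\widehat\Gamma}
\def\spl{\backslash\backslash}

\begin{document}

\title{An Exchange Lemma and the Uniqueness of Guts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Agol and Zhang that the guts of a second homology class are well defined, for irreducible 3-manifolds with toral boundary and non-degenerate Thurston norm. The proof is an induction on intersection circles, based on a single exchange lemma. We also give an elementary proof that the guts of a sutured manifold do not depend on the product annuli used to define them.
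\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{Th} measured a second homology class of a 3-manifold by the complexity of its simplest embedded representatives. Cutting along such a representative gives a sutured manifold in the sense of Gabai \cite{Ga}. The part left after the product pieces are removed is called the guts. It records how far the surface is from being a fiber, and it is central to Agol's criterion for virtual fibering \cite{Ag}.

Agol and Zhang \cite{AZ} attached guts to the class itself, by cutting along a \emph{facet surface}: a maximal family of disjoint, non-parallel norm-minimizing representatives. Their invariant has since been related to $L^2$-torsion \cite{Du}, to nearly fibered knots \cite{LY} and to pseudo-Anosov flows \cite{Hu}.

In this paper, we reprove their main theorem, which says that the invariant is well defined. They state it for primitive classes; we do not need that assumption.

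\begin{theorem}[{\cite[Theorem 1.1]{AZ}}]\label{thm:main}
Let $M$ be a compact, connected, oriented, irreducible $3$-manifold whose boundary is a possibly empty union of tori, and assume that its Thurston norm is non-degenerate. Let $F$ and $F'$ be facet surfaces for a non-zero class $z\in H_2(M,\partial M;\Z)$. Form the guts $\Gamma(F)$ and $\Gamma(F')$ using any maximal families of product annuli and disks. Then an ambient isotopy of $M$ carries $\Gamma(F)$ onto $\Gamma(F')$ as sutured manifolds.
\end{theorem}

The proof in \cite{AZ} superimposes $F$ and $F'$. The difficulty is that cut-and-paste creates null-homologous tori. Agol and Zhang classify the resulting ``bad regions'', cancel them against solid tori with four sutures, and compare the remainder with the guts by a case analysis of the patches.

We instead move one surface $H$ at a time. Pushing $H$ upward across one region and downward across another gives two simpler surfaces $K_+$ and $K_-$. Up to isotopy, the two regions touch $H$ in disjoint subsurfaces. So once we have cut along $K_+$ and $K_-$, cutting along $H$ does not change the guts (Lemma \ref{lem:exchange}). Either one of $K_\pm$ is a new surface and can replace $H$ in an induction, or $H$ had no effect on the guts in the first place. Any tori that appear are simply ignored.

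Several ingredients are borrowed. The shape of the induction is that of Newman's diamond lemma \cite{Ne}, as used for 3-manifolds by Hog-Angeloni and Matveev \cite{HM}. Lemma \ref{lem:connected} adapts the argument of Scharlemann and Thompson \cite{ST} and Kakimizu \cite{Ka} for Seifert surfaces. Surgery along an annulus and repeated horizontal decomposition both appear in \cite{AZ}. One case of Proposition \ref{prop:main} is akin to a theorem of Baker and Manjarrez-Guti\'errez \cite[Theorem 4.1]{BM}, which passes a form of horizontal primeness from the guts to the whole sutured manifold. No result of \cite{AZ} or \cite{BM} is used.

\medskip
{\bf Motivation.}

Theorem \ref{thm:main} resembles the Jordan--H\"older theorem: a facet surface plays the part of a composition series, and the guts components are its factors. One therefore expects a proof by local exchanges, in which the factors never have to be identified. The exchange lemma provides one.

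\medskip
{\bf Organization.}

In Section \ref{sec:background} we fix terminology and collect facts about norm-minimizing surfaces and sutured manifolds.

In Section \ref{sec:proof} we prove the exchange lemma and Theorem \ref{thm:main}.

In Section \ref{sec:annuli} we prove that the guts of a single sutured manifold are well defined. This is known, and \cite{AZ} quotes it from JSJ theory \cite{JS,Jo}. We include a direct argument so that the whole of Theorem \ref{thm:main} is proved here.

\section{Norm-Minimizing Surfaces and Sutured Manifolds}\label{sec:background}

Throughout, $M$ and $z$ are as in Theorem \ref{thm:main} and $x$ is the Thurston norm. Surfaces in 3-manifolds are compact, properly embedded and co-oriented. We write $X\spl S$ for $X$ minus an open tubular neighborhood of $S$, and $S^*$ for the union of the components of $S$ with negative Euler characteristic. A circle is \emph{essential} if it is not null-homotopic in $M$. Cut-and-paste along essential circles creates no spheres or disks, since every piece has $\chi\le0$.

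\begin{definition}
A surface $S\subset M$ is \emph{admissible} if it represents a positive multiple of $z$, has no sphere or disk components, and meets each boundary torus in essential circles (possibly none) that all have the same orientation. It is \emph{tight} if moreover $\chi(S)=-x([S])$. A \emph{system} is a tight surface with $S=S^*$, and its components are its \emph{leaves}.
\end{definition}

\begin{lemma}\label{lem:tight}
If $S$ is admissible, then $\chi(S)\le -x([S])$ and $S- S^*$ consists of null-homologous tori. In particular, if $S$ is tight, then $S^*$ is a system homologous to $S$.
\end{lemma}

\begin{proof}
The inequality holds by the definition of $x$. By non-degeneracy, tori and annuli are null-homologous. The boundary of an annulus component would then be null-homologous in $\partial M$, which the orientation condition forbids.
\end{proof}

Systems are exactly the properly norm-minimizing surfaces of \cite{AZ} that represent positive multiples of $z$. Leaves are incompressible, any union of leaves of a system minimizes the norm in its own class, and a disjoint union of systems is a system. Let $n(E)$ be the number of parallelism classes of leaves of a system $E$.

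We use Gabai's sutured manifolds $(X,R_+,R_-,\gamma)$ and their decompositions \cite{Ga}. Ours are all submanifolds of $M$, obtained by cutting repeatedly along incompressible surfaces with essential boundary. So they are irreducible, and $R_\pm$ is incompressible with no sphere or disk components. For a system $E$, the sutures of $M\spl E$ lie in $\partial M$, and $R_\pm$ are copies of $E$. We write $X\cong Y$, and call $X$ and $Y$ \emph{equivalent}, if an ambient isotopy of $M$ carries $X$ onto $Y$ as sutured manifolds. A \emph{product annulus} is an incompressible annulus with one boundary circle in $R_+$ and the other in $R_-$. As in \cite{AZ}, it may be parallel to a suture.

We need three classical facts.
\begin{enumerate}[(F1)]
\item A surface representing $kz$, with $k\geq1$, is a disjoint union of $k$ surfaces representing $z$ \cite[Lemma 1]{Th}.
\item The number $n(E)$ is bounded in terms of $M$, and the number of disjoint, non-parallel product annuli in $X$ is bounded in terms of $X$. This is Haken finiteness; see \cite[Chapter III]{Ja}.
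\item In a product sutured manifold $\Sigma\times I$, disjoint product annuli can be isotoped to be vertical. A connected incompressible surface whose boundary is a possibly empty union of cores of sutures is either isotopic to a component of $\Sigma\times\{pt\}$ or an annulus parallel into a suture \cite[Section 3]{Wa}.
\end{enumerate}

\begin{definition}
A \emph{facet surface} for $z$ is the union of a maximal family of disjoint, pairwise non-parallel systems, each representing $z$.
\end{definition}

If a system $E$ contains a facet surface $F$, then (F1) divides $E-F$ into systems representing $z$. Each is parallel to a member of the family, so
\begin{equation}\label{eq:facet}
n(E)=n(F).
\end{equation}

\begin{lemma}\label{lem:connected}
Up to isotopy, any two systems $S,T$ representing $z$ are joined by a finite sequence of systems in which consecutive terms are disjoint.
\end{lemma}

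\begin{proof}
Isotope $S$ to meet $T$ transversely in essential circles. We now allow $S$ to be any tight surface representing $z$ in this position, and join $S^*$ to $T$. Since $[S]=[T]$, there is a locally constant function $\delta\colon M-(S\cup T)\to\Z$ that rises by $1$ across $S$ and falls by $1$ across $T$, in the positive directions. We induct on $\max\delta-\min\delta$. If this is at most $1$, then $S\cap T=\emptyset$, because $\delta$ takes three values near an intersection circle.

Otherwise, let $U$ be the closure of the set where $\delta$ is largest. Its frontier is $P\cup Q$ with $P\subset S$ and $Q\subset T$. The surfaces $S'=(S-P)\cup Q$ and $(T-Q)\cup P$ are admissible and represent $z$. Their Euler characteristics add up to $-2x(z)$, so both are tight. Push $S'$ slightly in the positive direction. It then misses $S$, and still meets $T$ in essential circles. The new function is obtained by lowering $\delta$ by $1$ on the region between $S$ and $S'$. That region contains $U$, and $\delta>\min\delta$ on it. So the induction applies to $S'$.
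\end{proof}

\begin{definition}
Decompose $X$ along a maximal family of disjoint, non-parallel product annuli. The union of the components that are not products is the \emph{guts} $\Gamma(X)$. For a system $E$ we put $\Gamma(E)=\Gamma(M\spl E)$.
\end{definition}

\begin{remark}\label{rem:disks}
The definition in \cite{AZ} uses a maximal family of product annuli and product disks, and gives the same result. Indeed, a push-off of an annular suture of a non-product piece is a product annulus. By maximality, that suture is a copy of an annulus in the family. So the disks only subdivide products. By (F3), dropping the disks and completing the annuli to a maximal family changes only the product pieces.
\end{remark}

\begin{proposition}\label{prop:annuli}
Up to equivalence, $\Gamma(X)$ is independent of the maximal family of product annuli.
\end{proposition}

The proof, in Section \ref{sec:annuli}, uses only (F2) and (F3).

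\begin{corollary}\label{cor:cuts}
We have $\Gamma(X\spl S)\cong\Gamma(X)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $S$ is a disjoint union of product annuli;
\item each component of $S$ is parallel, with its orientation, to a component of $R_\pm$;
\item $S$ is an annulus whose oriented boundary consists of the cores of two different sutures, both in the interior of $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), discard parallel copies and extend $S$ to a maximal family. In (b), cutting only splits off products. In (c), slide one end of $S$ into $R_+$ and the other into $R_-$ to get a product annulus $A$. Then $X\spl S\cong X\spl A$: in both, each side of the cut is crossed by two parallel sutures, with an annulus of $R_-$ between them on the upper side and one of $R_+$ on the lower side. Now use (a).
\end{proof}

By (b) and (F3), parallel leaves do not affect the guts. That is, for systems $E\subset E'$,
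\begin{equation}\label{eq:parallel}
n(E)=n(E')\quad\Longrightarrow\quad\Gamma(E)\cong\Gamma(E').
\end{equation}

\section{Guts and Exchanges of Surfaces}\label{sec:proof}

We work with horizontal surfaces that are allowed to have torus components.

\begin{definition}
A surface $H$ \emph{splits} a sutured manifold $X$ if it has no sphere or disk components, its boundary consists of one core of each annular suture, and it is the common frontier of two parts $X_-\supset R_-$ and $X_+\supset R_+$ whose union is $X$. We co-orient $H$ toward $X_+$. A \emph{level} of $X$ is a splitting surface with $\chi(H)=\chi(R_-)$.
\end{definition}

In the rest of this section, $E$ is a system and $N=M\spl E$. A surface $H$ that splits $N$ is admissible and homologous to $E$. So Lemma \ref{lem:tight} gives
\begin{equation}\label{eq:chi}
\chi(H)\le\chi(E).
\end{equation}
If $H$ is a level, then $E\cup H^*$ is a system. We call the level \emph{new} if $n(E\cup H^*)>n(E)$.

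\begin{lemma}\label{lem:sort}
Let $E'\supset E$ be a system with $n(E')>n(E)$. After a parallel copy of $E$ is added to $E'$ on each side of $E$, some union of leaves of $E'$ is a new level of $N$.
\end{lemma}

\begin{proof}
A loop in $N$ has intersection number zero with $z$. So there is a locally constant function $\psi\colon N-E'\to\Z$ that rises by $1$ across each leaf. Normalize it to rise from $0$ to $1$ across a leaf that is not parallel to a leaf of $E$. Take the set $\{\psi\le0\}$, add the collar of $R_-$ cut off by one copy of $E$, and remove the collar of $R_+$ cut off by the other. The frontier $H$ of the result is a union of leaves of the enlarged $E'$, with their given orientations, and includes the chosen leaf. Its circles in an annular suture are equally oriented, so there is exactly one. Thus $H$ splits $N$. It is norm-minimizing, so it is a level.
\end{proof}

\begin{lemma}\label{lem:window}
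Let $G=\Gamma(E)$, and let $\A$ be the union of the annular sutures of $G$. Suppose that a level $H$ of $N$ meets each annulus of $\A$ transversely in a single essential circle. Then $K=H\cap G$ is a level of $G$, and
\[
\Gamma(E\cup H^*)\cong\Gamma(G\spl K^*).
\]
Every level of $G$ arises in this way.
\end{lemma}

\begin{proof}
The closure $W$ of $N-G$ is a product $W_0\times I$, and $\chi(E)=\chi(R_-(G))+\chi(W_0)$. A splitting surface of $G$ and one of $W$ join up to split $N$. Taking one of the two to be a push-off of $R_-$, we see from \eqref{eq:chi} that splitting surfaces of $G$ have $\chi\le\chi(R_-(G))$ and those of $W$ have $\chi\le\chi(W_0)$. So the union is a level exactly when both parts are. This proves the first and last assertions.

The surface $H^*$ divides $\A$ into product annuli of $M\spl(E\cup H^*)$. Cutting along them leaves $W\spl H^*$ and $G\spl H^*$. The first is a product by (F3), since $H^*$ meets each suture of $W$ at most once. The surface $H^*\cap G$ consists of $K^*$ and annuli as in Corollary \ref{cor:cuts}(c). The formula follows from that corollary.
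\end{proof}

\begin{definition}
Let $G$ be the guts of a system. A \emph{reduction} of $G$ is a sutured manifold $\Gamma(G\spl K^*)$ that is not equivalent to $G$, where $K$ is a level of $G$.
\end{definition}

This notion depends only on the equivalence class of $G$. By Lemma \ref{lem:window} and \eqref{eq:parallel}, every reduction of $\Gamma(E)$ is equivalent to $\Gamma(E')$ for a system $E'\supset E$ with $n(E')>n(E)$. So by (F2), there is no infinite sequence of reductions.

Choose once and for all one reduction of each equivalence class that has one. Starting from $\Gamma(E)$ and following these choices, we reach a class with no reduction, which we call $\hG(E)$. By construction,
\begin{equation}\label{eq:hat}
\Gamma(E)\cong\Gamma(E')\quad\Longrightarrow\quad\hG(E)\cong\hG(E').
\end{equation}
By \eqref{eq:facet}, the guts of a facet surface $F$ have no reduction, so $\hG(F)\cong\Gamma(F)$. We will show that $\hG(E)$ does not change when $E$ is enlarged. The key step is the following.

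\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $T\subset N$ be either a level without tori or a disjoint union of product annuli. Let $H$ be a level that meets $T$ transversely in essential circles. In the first case assume that $H\cap T\neq\emptyset$, and in the second that some annulus of $T$ meets $H$ more than once. Then there are levels $K_+$ and $K_-$, disjoint from $H$ and from each other, such that:
\begin{enumerate}
\item each of $K_\pm$ meets $T$ transversely in essential circles, fewer than $H$ does;
\item the system $E_1=E\cup K_+^*\cup K_-^*$ satisfies $\Gamma(E_1\cup H^*)\cong\Gamma(E_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_\pm$ be the two sides of $H$. Choose a collar $H\times[-1,1]$ in which $T$ is vertical, with $H\times\{\pm1\}\subset N_\pm$. We construct $K_+\subset N_+$ outside the open collar, together with a subsurface $P_+\subset H^*$ such that
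\begin{equation}\label{eq:foot}
(H^*-P_+)\times\{1\}\subset K_+^*.
\end{equation}

\emph{Case 1: some component $B$ of $T\cap N_+$ is an annulus with $\partial B\subset H$.}
Let $K_+$ be the frontier of the union of $N_-$, the collar and a thin neighborhood of $B$. It is obtained from $H\times\{1\}$ by replacing two annuli around $\partial B$ with two copies of $B$. So it is a level, and it meets $T$ in two fewer circles. Let $P_+$ consist of the replaced annuli that lie in $H^*$, together with those components of the rest of $H^*$ that end up in tori of $K_+$. These components are annuli too, and no leaf is a torus. Hence $P_+$ is a disjoint union of annuli, each containing a circle of $H\cap T$.

\emph{Case 2: there is no such $B$.}
A product annulus that meets $H$ more than once passes in turn through $N_-,N_+,N_-,N_+$, and would provide a $B$. So $T$ is a level; let $T_\pm$ be its two sides. The frontiers of $N_-\cup T_-$ and $N_-\cap T_-$ both split $N$, and their Euler characteristics add up to $\chi(H)+\chi(T)=2\chi(E)$. By \eqref{eq:chi} both are levels. Let $K_+$ be the first, pushed off into $N_+\cap T_+$ so that it misses $T$. Let $P_+$ be a regular neighborhood of $H^*\cap T_-$ in $H^*$. Suppose a component of $H^*-P_+$ ended up in a torus of $K_+$. That torus would be a union of annuli from $H$ and annuli from $T$, and any of the latter would be a $B$. So \eqref{eq:foot} holds.

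Reversing the signs gives $K_-\subset N_-$ and $P_-\subset H^*$ with $(H^*-P_-)\times\{-1\}\subset K_-^*$. This proves (1).

Next, $P_+$ and $P_-$ can be isotoped apart in $H^*$. If $T$ is a level, shrink $P_+$ into the interior of $H^*\cap T_-$. In Case 2 this only removes a collar, and in Case 1 each annulus becomes a thin strip beside its circle of $H\cap T$. Likewise shrink $P_-$ into the interior of $H^*\cap T_+$. If $T$ consists of annuli, shrink both $P_\pm$ to thin disjoint strips. We absorb these isotopies into the product structures on the two halves of the collar. Thus we may assume that $P_+\cap P_-=\emptyset$.

Let $C$ be the frontier of $P_+$ in $H^*$, a union of essential circles. We now have
\[
\overline{H^*-P_+}\times\{1\}\subset K_+^*
\qquad\text{and}\qquad
P_+\times\{-1\}\subset K_-^*.
\]
So $C\times[-1,1]$ is a union of product annuli in $M\spl E_1$. Cut along them. Every piece of $H^*$ is then parallel through the collar to a component of $R_\pm$: downward if it lies in $P_+$, and upward otherwise. By Corollary \ref{cor:cuts}(a) and (b), cutting further along $H^*$ gives a manifold with guts $\Gamma(E_1)$. The same manifold is obtained from $M\spl(E_1\cup H^*)$ by cutting along the product annuli $C\times[-1,0]$ and $C\times[0,1]$. This proves (2).
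\end{proof}

\begin{proposition}\label{prop:main}
If $E\subset E'$ are systems, then $\hG(E)\cong\hG(E')$.
\end{proposition}

\begin{proof}
We use downward induction on $n(E)$, which is bounded by (F2). By \eqref{eq:parallel} and \eqref{eq:hat}, we may assume that $n(E')>n(E)$. For a level $H$ of $N$, write $h(H)=\hG(E\cup H^*)$. We note three facts.
\begin{enumerate}[(i)]
\item If $H$ is not new, then $h(H)\cong\hG(E)$, again by \eqref{eq:parallel} and \eqref{eq:hat}.
\item If $H$ and $K$ are new and disjoint, then $h(H)\cong\hG(E\cup H^*\cup K^*)\cong h(K)$, by induction.
\item For any system $E''\supset E$ with $n(E'')>n(E)$, there is a new level $H$ without tori such that $h(H)\cong\hG(E'')$, by Lemma \ref{lem:sort} and induction.
\end{enumerate}
By (iii), it suffices to prove that $h(H)\cong\hG(E)$ for every level $H$ without tori.

We first choose a test surface $T$. If $G=\Gamma(E)$ has a reduction, the chosen one is equivalent to $\Gamma(E'')$ for some $E''$ as in (iii), and $\hG(E'')\cong\hG(E)$. So there is a new level $T$ without tori such that $h(T)\cong\hG(E)$. If $G$ has no reduction, let $T=\A$ be the union of its annular sutures.

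A level without tori is incompressible, so it can be isotoped to meet $T$ transversely in essential circles. We prove that $h(H)\cong\hG(E)$ for all levels in this position, with or without tori, by induction on the number of circles. By (i) we may assume that $H$ is new.

If $T$ is a level disjoint from $H$, then $h(H)\cong h(T)\cong\hG(E)$ by (ii). If $T=\A$ and each annulus meets $H$ once, then $\Gamma(E\cup H^*)\cong G$ by Lemma \ref{lem:window}, since $G$ has no reduction. Then \eqref{eq:hat} applies.

In all other cases, Lemma \ref{lem:exchange} gives levels $K_\pm$ with fewer circles, so $h(K_\pm)\cong\hG(E)$. If one of them is new, we are done by (ii). If neither is new, then \eqref{eq:parallel} and Lemma \ref{lem:exchange}(2) give
\[
\Gamma(E\cup H^*)\cong\Gamma(E_1\cup H^*)\cong\Gamma(E_1)\cong\Gamma(E),
\]
and we are done by \eqref{eq:hat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
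The choices of product annuli and disks do not matter, by Remark \ref{rem:disks} and Proposition \ref{prop:annuli}. Choose systems $S\subset F$ and $S'\subset F'$ that represent $z$. By Proposition \ref{prop:main}, two disjoint systems have the same $\hG$, namely that of their union. So Lemma \ref{lem:connected} gives $\hG(S)\cong\hG(S')$, and
\[
\Gamma(F)\cong\hG(F)\cong\hG(S)\cong\hG(S')\cong\hG(F')\cong\Gamma(F').\qedhere
\]
\end{proof}

\section{Guts and Product Annuli}\label{sec:annuli}

It remains to compare two maximal families in one sutured manifold.

\begin{proof}[Proof of Proposition \ref{prop:annuli}]
Let $a(X)$ be the largest number of disjoint, non-parallel product annuli in $X$, none of which is parallel to a suture. We induct on $a(X)$. If $a(X)=0$, every maximal family consists of push-offs of the sutures, and the claim is clear.

Otherwise, two given maximal families contain annuli $A$ and $A'$, respectively, that are not parallel to sutures. The families define the guts $\Gamma(X\spl A)$ and $\Gamma(X\spl A')$. These are well defined by induction, and so are unchanged by further cuts along product annuli. It therefore suffices to find disjoint unions of product annuli $\B\supset A$ and $\B'\supset A'$ such that $X\spl\B$ and $X\spl\B'$ have equivalent non-product parts.

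By the usual innermost disk and outermost arc arguments, we can isotope $A'$ so that $A\cap A'$ is empty, or consists of spanning arcs, or consists of essential circles. If it is empty, take $\B=\B'=A\cup A'$. Otherwise let $V$ be a regular neighborhood of $A\cup A'$ in $X$.

\emph{Spanning arcs.} Here $V$ is a product in which $A$ and $A'$ are vertical. Each compressible annulus in its frontier cuts off a copy of $D^2\times I$, which we add to $V$. The frontier is now a union $\B_0$ of product annuli. Take $\B=\B_0\cup A$ and $\B'=\B_0\cup A'$.

\emph{Essential circles.} Here $V$ is a circle bundle over a compact connected surface $\Sigma$, possibly non-orientable, and $A$ and $A'$ lie over arcs. The four annuli of $V\cap R_\pm$ lie over four intervals in $\partial\Sigma$, which we mark with their signs. Call the components of the rest of $\partial\Sigma$ \emph{free sides}. Each arc in $\Sigma$ that joins intervals of opposite signs lies under a product annulus of $X$. Extend the arc under $A$ to a maximal family of such arcs, disjoint and non-parallel in $\Sigma$, and let $\B$ be its preimage. Define $\B'$ from $A'$ in the same way.

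Let $\Delta$ be a component of $\Sigma$ cut along either family. Its boundary is made of marked intervals (\emph{corners}), copies of the arcs (\emph{cuts}) and free sides. It has a cut, so it has corners of both signs. By maximality, every arc in $\Delta$ that joins corners of opposite signs is parallel in $\Delta$ to a cut. It follows that all corners lie on one boundary circle and that $\Delta$ is a disk or an annulus, since otherwise some such arc would not cut off a disk.

If $\Delta$ is a disk, any two corners of opposite signs are joined by a cut, so there are at most two of each sign. If it is an annulus, two such corners are joined by a cut on both sides. A disk bounded by just two cuts and two corners cannot occur, since no two arcs are parallel and $\Sigma$ has free sides. So $\Delta$ is one of the following:
\begin{enumerate}
\item a disk with four cuts and no free side;
\item a disk with one cut and one free side, whose ends have opposite signs;
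\item a disk with two cuts and one free side, whose ends have the same sign;
\item an annulus with two cuts and a free circle.
\end{enumerate}
In (2)--(4), $\Delta$ is a collar of its free side, and that side determines the pattern of cuts and corners. If $c(\Delta)$ is the number of cuts, then
\[
\chi(\Sigma)=\sum_\Delta\bigl(\chi(\Delta)-\tfrac12c(\Delta)\bigr),
\]
and each piece of type (1) contributes $-1$. So the two families give the same number of pieces of type (1).

Enlarge $V$ slightly across $R_\pm$ inside $M$, and enlarge $\Sigma$ accordingly. An isotopy of the enlarged surface, fixed near its boundary, carries one set of pieces to the other, matching cuts and signed corners. To construct it, first shrink the collars, and then move the disks of type (1) within the connected complement. Lift this isotopy to the circle bundle and extend it by the identity. It shows that $X\spl\B\cong X\spl\B'$.
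\end{proof}

\section{Conclusion}

The reductions that define $\hG$ were chosen arbitrarily. So the proof also shows that the guts of $z$ can be computed without finding a facet surface: start from the guts of any properly norm-minimizing representative of a positive multiple of $z$, and perform reductions in any order until none is left.

We have treated only the uniqueness theorem of \cite{AZ}, and not the later results there on how the guts vary over the Thurston ball. It would be interesting to know whether the exchange lemma simplifies those as well.

\end{document}
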